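# Open charm production in deep inelastic scattering beyond next-to-leading order at large Q² and fixed partonic energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photon-gluon coefficient function of $F_2^c$ is studied for $Q^2\gg m^2$ at a fixed partonic energy $W$ of the order of the charm mass $m$. A factorization formula is derived, and the logarithms $L=\ln(Q^2/m^2)$ are resummed to next-to-leading logarithmic accuracy. The coefficients of $L^4$, $L^3$ and $L^2$ at order $\alpha_s^3$ are obtained with exact dependence on $W/m$, in terms of polylogarithms and the known next-to-leading order function. They include the $d^{abc}d^{abc}$ term, and they fix three logarithms of the unknown two-loop threshold constant. Comparisons are made with four published results, and the terms still missing are identified.

## 1 Introduction

Charm production in deep inelastic scattering (DIS) probes the gluon distribution and tests QCD in a problem with several scales. The fixed flavor number description reviewed by Harris [1] rests on the next-to-leading order (NLO) coefficient functions of [2]. These remain the highest order known for general kinematics, and the gluonic ones are available only numerically or as Mellin moments [3].

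At order $\alpha_s^3$, called NNLO here, three limits have been studied:

- At threshold, the soft logarithms and Coulomb terms are known, but the constant is not [4,5].
- At high energy, the leading logarithm is known [5,6].
- For $Q^2\gg m^2$ at fixed $z=Q^2/(Q^2+W^2)$, the method of [7] has been carried through completely [8].

Current predictions interpolate between these limits [5,9,10]. The massive terms in which the two photons couple to different quark lines have not been computed [10].

None of the three limits describes $Q^2\to\infty$ at a general fixed $W/m$. The threshold formula drops powers of the charm velocity. The asymptotic formula drops powers of $m^2/W^2$. Neither error decreases as $Q^2$ grows. Yet this is the region probed when Bjorken $x$ is close to the gluon momentum fraction at large $Q^2$, and it is the subject of this paper.

Several ideas are taken from earlier work. The color singlet analogue is $\gamma^*\gamma$ production of a low mass system, which is governed by Efremov-Radyushkin-Brodsky-Lepage (ERBL) evolution [11,12]. Operators with two collinear partons recoiling against a third, and their one-loop renormalization, are known from massless endpoint problems [13,14]. These include the octet quark pair operator used below. Secondary heavy quarks in quark-initiated endpoint DIS were treated in [15].

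What is new is the factorization for primary charm production and the coefficients that follow from it. The massless problem suffers from endpoint divergences due to soft quark emission [14]. Here the charm mass forbids that emission, and ordinary renormalization group methods apply.

The derivation uses the analysis of momentum regions customary in perturbative factorization. As usual, it takes the standard regions to be complete. Results hold order by order in $\alpha_s$, up to terms that vanish as a power of $m/Q$ at fixed $W/m$.

## 2 Calculations beyond Next-to-leading Order

The process is $\gamma^*(q)+g(p)\to c\bar c+\text{anything}$, with $Q^2=-q^2$ and $W^2=(p+q)^2$. Define

$$\xi=\frac{Q^2}{m^2},\qquad L=\ln\xi,\qquad \beta=\sqrt{1-\frac{4m^2}{W^2}},\qquad a=\frac{\alpha_s(m)}{4\pi}.$$

Here $m$ is the pole mass. The $\overline{\rm MS}$ parton distributions have $n_l$ light flavors and are taken at $\mu=m$. The gluon contribution is written

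$$F_2^c=4T_F\,a\,e_c^2\int_x^{\xi/(\xi+4)}\frac{dz}{z}\,\frac xz\,g\Big(\frac xz,m^2\Big)\,\mathcal C,\qquad \mathcal C=\sum_{n\ge0}a^n\,\mathcal C^{(n)}. \tag{1}$$

The coefficient function of [2,5] is $c_{2,g}=4\pi T_F\,\mathcal C/\xi$. We abbreviate

$$\Delta=C_A-C_F,\qquad \kappa=C_F-\frac{C_A}{2}=-\frac1{2N_c},\qquad D=\frac{d^{abc}d^{abc}}{N_c^2-1}=\frac{N_c^2-4}{N_c}.$$

Evolution between $m$ and $Q$ involves $n_f=n_l+1$ flavors, so $\beta_0=\frac{11}3C_A-\frac23n_f$. At $\mu=m$ the couplings for $n_l$ and $n_f$ flavors differ at relative order $a^2$, which affects no term computed below.

Two classes of cut diagrams enter $\mathcal C$. In the *direct* class both photons attach to the same charm line. In the *annihilation* class, which begins at NNLO, they attach to different quark lines. Diagrams with both photons on one light quark line define a separate coefficient function and are not considered. We begin with the direct class.

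Let $r$ be the sum of any subset of the final momenta, and let $u=p\cdot r/p\cdot q$. In the rest frame of $p+q$, one light-cone component of $r$ equals $uW$ and the other is at most $W$. Hence

$$r^2\le uW^2,\qquad (p-r)^2=-uQ^2\,\big[1+O(W^2/Q^2)\big]. \tag{2}$$

The expansion of these propagators is therefore uniform over phase space. Moreover, every produced charm quark has $u\ge m^2/W^2$. For two final particles the phase space is flat in $u$ between $u_\pm=(1\pm\beta)/2$.

By (2), the Born amplitude for a transverse photon becomes proportional to

$$\frac1{Q^2}\,\bar u(p_1)\left[\frac{\not\!\epsilon_g\not\!p\not\!\epsilon_\gamma}{u_1}-\frac{\not\!\epsilon_\gamma\not\!p\not\!\epsilon_g}{u_2}\right]T^a\,v(p_2). \tag{3}$$

It vanishes unless the photon and gluon have total angular momentum $J_z=0$. In that case the two terms are $\not\!p$ times the two chirality projectors. Each creates a pair with opposite light-cone helicities, with a spinor product $Q^2\sqrt{u_1u_2}$ that does not depend on $m$.

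The nonzero amplitudes are related by parity and charge conjugation. With $u$ equal to $u_1$ or $u_2$, and $\bar u=1-u$, each has the form $\sqrt{u\bar u}\,h(u)$ with $h=1/u$. Thus

$$\mathcal C^{(0)}=\langle1\rangle=\ln\frac{1+\beta}{1-\beta}-\beta,\qquad \langle f\rangle\equiv\int_{u_-}^{u_+}du\,\frac{\bar u}{u}\,f(u), \tag{4}$$

which is the limit of the exact Born function, Eq. (2.8) of [5].

At higher orders we use the Breit frame and set $\lambda=m/Q$. In light-cone components the regions are hard, $Q(1,1,1)$; jet, $Q(1,\lambda^2,\lambda)$; beam, $Q(\lambda^2,1,\lambda)$; and soft, $Q(\lambda,\lambda,\lambda)$. The total final momentum has jet scaling, so beam and soft particles can only be virtual. Real emission at scales below the jet scale is scaleless and is accounted for by mass factorization.

Each physical jet or beam field attached to the hard subgraph costs one power of $\lambda$. So does a transverse derivative or a mass insertion. Soft gluons and longitudinally polarized collinear gluons sum into Wilson lines.

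In a direct amplitude, both ends of the charm line that carries the photon must reach the jet. The leading operator therefore has one beam gluon field and two jet charm fields, and is of order $\lambda^3$. The hard subgraph is massless and conserves chirality, so this operator has the spin and color structure of (3).

One must also consider a charm quark that reaches the jet after passing through the soft or beam region, where $u\ll1$. By (2) it cannot be real there. It adds at least $m^2/u\gg W^2$ to the squared mass of every light-front ordered intermediate state that contains it. It therefore cannot rescatter at long distances, and an off-shell subgraph must convert it into a jet quark.

Contracting that subgraph leaves the same three collinear fields, together with either extra beam fields or a pair of soft quark fields. Extra beam fields cost powers of $\lambda$. The soft pair counts as $\lambda^3$ and its two light-ray integrations as $\lambda^{-2}$, so it too is suppressed. It follows that the leading convolutions converge at $u=0$ and $u=1$, because a divergence would have to cancel against one of these regions at the same power.

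Squaring the amplitude and summing over final states gives

$$\mathcal C_{\rm dir}=\xi^{-F(a)}\int_0^1du\int_0^1du'\;h(u,Q,\mu)\,h(u',Q,\mu)\,J(u,u';\beta,m,\mu)\Big|_{\mu=m}. \tag{5}$$

Here $g_s(\mu)h$ is the massless hard coefficient, which is real because its invariants are spacelike. The function $J$ is the cut vacuum correlator of two octet light-ray operators built from massive quark fields. Boost invariance makes it independent of $Q$. At lowest order,

$$J=u\bar u\,\delta(u-u')\,\theta(u_+-u)\,\theta(u-u_-).$$

The first factor in (5) comes from the beam and soft regions, which are scaleless unless they contain a closed charm loop. The only one-loop term is the self-energy of the external gluon, and it vanishes at $\mu=m$. From two loops on there is a rapidity logarithm, which exponentiates with an exponent linear in $L$ [15,16]. Hence $F=O(a^2)$. Constants from these regions are absorbed into $J$.

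All remaining logarithms of $Q$ are in $h$. Its one-loop anomalous dimension can be obtained from its color structure [13]. Every one-loop diagram carries a factor $\mathbf T_i\cdot\mathbf T_j$ or $\mathbf T_i^2$. Color conservation then gives

$$\frac{d(g_sh)}{d\ln\mu^2}=a_\mu\Big[-\frac{\beta_0}2-\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,\gamma_{ij}\Big]g_sh,\qquad a_\mu=\frac{\alpha_s(\mu)}{4\pi}, \tag{6}$$

where the $\gamma_{ij}$ do not depend on the color representations. The first term belongs to the gluon field and cancels the running of $g_s$.

Each $\gamma_{ij}$ is fixed by making the third parton colorless. A quark-gluon dipole has the two-leg Sudakov value [17],

$$\gamma_{g1}=2\ln\frac{uQ^2}{\mu^2}-\frac32,\qquad \gamma_{g2}=2\ln\frac{\bar uQ^2}{\mu^2}-\frac32 .$$

The quark-antiquark dipole has the ERBL value [11],

$$(\gamma_{12}h)(u)=-2\int_0^1dv\,V(v,u)\,[h(v)-h(u)],$$

$$V(v,u)=\frac vu\Big(1+\frac1{u-v}\Big)\theta(u-v)+\frac{\bar v}{\bar u}\Big(1+\frac1{v-u}\Big)\theta(v-u).$$

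For an octet pair, $-\mathbf T_g\cdot\mathbf T_{1,2}=C_A/2$ and $-\mathbf T_1\cdot\mathbf T_2=\kappa$.

Put $h=f/u$, $X=\ln u$ and $Y=\ln\bar u$. Partial fractions give $-u\gamma_{12}h=(3+2X)f+2\Omega f$, where

$$(\Omega f)(u)=\int_0^1dv\,[f(v)-f(u)]\Big[\frac1{|u-v|}+\theta(u-v)-\theta(v-u)\Big(\frac1v+\frac u{\bar u}\Big)\Big]. \tag{7}$$

The evolution equation becomes

$$\frac{df}{d\ln\mu^2}=\Big[\frac12\Gamma(a_\mu)\ln\frac{Q^2}{\mu^2}-a_\mu\,(k+2\kappa\Omega)+O(a_\mu^2)\Big]f, \tag{8}$$

$$k(u)=3C_F-2\Delta X-C_AY,$$

with $f=1+O(a_Q)$ at $\mu=Q$.

Soft gluons see the jet as a single adjoint Wilson line. To all orders, therefore, the only explicit $\ln Q$ in (8) multiplies the adjoint cusp anomalous dimension [17],

$$\Gamma(a)=4C_Aa\,(1+Ka+\dots),\qquad K=\Big(\frac{67}9-2\zeta_2\Big)C_A-\frac{10}9n_f .$$

Iterating (8) twice requires $\Omega X$ and $\Omega Y$, since $\Omega1=0$. The integrals of $f(v)-f(u)$ against the four parts of the kernel (7) are as follows.

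| Range and weight | $f=X$ | $f=Y$ |
|---|---|---|
| $v<u$: $\ \frac1{u-v}$ | $-\zeta_2$ | ${\rm Li}_2(u)+\frac12Y^2$ |
| $v<u$: $\ 1$ | $-u$ | $-Y-u$ |
| $v>u$: $\ \frac1{v-u}-\frac1v$ | ${\rm Li}_2(\bar u)$ | $-{\rm Li}_2(u)-XY$ |
| $v>u$: $\ -\frac u{\bar u}$ | $\frac u{\bar u}X+u$ | $u$ |

Their sums are

$$\Omega X\equiv w={\rm Li}_2(\bar u)-\zeta_2+\frac u{\bar u}X,\qquad \Omega Y=\frac12Y^2-XY-Y. \tag{9}$$

We turn to the annihilation class. The same power counting now admits jet operators made of any quark flavor, or of two gluons. Charge conjugation excludes a single jet gluon and forces two gluons into the symmetric octet. The off-diagonal anomalous dimensions contain no $\ln Q$, so each mixing step produces one power of $L$.

At NNLO, a cut with two tree amplitudes has no logarithm, by (2). A cut with a one-loop amplitude has at most one. A term $L^2$ arises only from the two-step mixing $q\bar q\to gg\to c\bar c$, interfering with the Born amplitude.

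One-loop mixing is diagonal in the polynomials $P_N'(1-2u)$, where $P_N$ is a Legendre polynomial. For a color singlet its entries are the forward anomalous dimensions, unpolarized for even $N$ and polarized for odd $N$ [18]. With $\nu=N(N+1)$, the product of the two off-diagonal entries for one flavor is $8C_FT_F\,r_N$, where

$$r_N=\frac{(\nu+2)^2}{\nu^2(\nu-2)}\quad(N\text{ even}),\qquad r_N=\frac{\nu-2}{\nu^2}\quad(N\text{ odd}). \tag{10}$$

The symmetric octet involves the same diagrams, because the three-gluon vertex drops out in both cases. For a normalized pair color matrix $M$, the color factor of the product is $\sum_{a,b}|\frac12{\rm Tr}\,M\{T^a,T^b\}|^2$. This equals $C_FT_F$ for the singlet and $D/8$ for the octet.

Define

$$g_j(u)=\sum_{N\ge1}\frac{2(2N+1)}{\nu^j}\,P_N'(1-2u).$$

The Born coefficient is $1/u=g_1$. Two mixing steps therefore add to it

$$\delta h=\frac12a^2L^2\,\sigma D\,\rho(u),\qquad \rho=\sum_{N\ge1}r_N\,\frac{2(2N+1)}{\nu}\,P_N'(1-2u), \tag{11}$$

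where $\sigma=\sum_qe_q/e_c$ and the sum covers all $n_f$ flavors.

To sum the series, write $r_N=1/\nu-2/\nu^2$, plus $8/[\nu(\nu-2)]$ for even $N$. Then $\rho=g_2-2g_3+s$, where $s$ is the extra sum over even $N$. Legendre's equation gives

$$(u\bar u\,g_{j+1})''=-g_j,\qquad -(u\bar u\,s)''-2s=4\,[g_2(u)-g_2(\bar u)].$$

The differentiated products vanish at both endpoints, and $s$ is odd under $u\leftrightarrow\bar u$. These conditions determine the solutions,

$$g_2=-\frac X{\bar u},\qquad g_3=\frac{\zeta_2-{\rm Li}_2(\bar u)}u+\frac X{\bar u},\qquad s=\frac{2u}{\bar u}X-\frac{2\bar u}uY.$$

Hence

$$\rho(u)=\frac{2u-3}{\bar u}\,X-\frac{2\bar u}u\,Y+\frac2u\,\big[{\rm Li}_2(\bar u)-\zeta_2\big]. \tag{12}$$

## 3 Results and Current Issues

Two all-order properties of the direct class follow from the operator structure alone. Longitudinal photons are power suppressed. Only $J_z=0$ contributes, so the polarized coefficient function for $g_1^c$ has the same limit as the unpolarized one when the two are normalized alike.

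Next we integrate (8) from $Q$ to $m$. The cusp term is a multiple of the identity, and it multiplies the cross section by

$$E=\exp\Big[-\int_{m^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\Gamma(a_\mu)\ln\frac{Q^2}{\mu^2}\Big].$$

Let $\omega=\beta_0aL$ and $\tau=\ln(1+\omega)$. With $da_\mu/d\ln\mu^2=-\beta_0a_\mu^2-\beta_1a_\mu^3$, one finds at next-to-leading logarithmic (NLL) accuracy

$$\ln E=-\frac{4C_A}{\beta_0^2}\Big[\frac{(1+\omega)\tau-\omega}{a}+K(\omega-\tau)-\frac{\beta_1}{\beta_0}\Big(\omega-\tau-\frac{\tau^2}2\Big)\Big]. \tag{13}$$

The rest of the evolution depends on $t=\tau/\beta_0$. Inserting the solution into (5) gives the resummed coefficient function,

$$\mathcal C_{\rm dir}^{\rm NLL}=E\,\Big\langle\big[e^{t(k+2\kappa\Omega)}\,1\big]^2\Big\rangle. \tag{14}$$

Expanding in the nonlocal part of the kernel, this is

$$\mathcal C_{\rm dir}^{\rm NLL}=E\,e^{6C_Ft}\int_{u_-}^{u_+}du\;u^{-1-4\Delta t}\,\bar u^{\,1-2C_At}\,\big[1+2\kappa t^2\,\Omega k+O(\kappa t^3)\big]. \tag{15}$$

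At large $N_c$ the bracket equals one, and the integral is an incomplete beta function.

For the fixed order expansion, define

$$B_0=\langle1\rangle,\qquad B_1=\langle k\rangle,\qquad B_2=\langle k^2+\kappa\,\Omega k\rangle .$$

At NLO, (5) gives

$$\mathcal C^{(1)}=-2C_AB_0L^2+2B_1L+d(\beta). \tag{16}$$

The function $d$ collects the nonlogarithmic one-loop terms of $h$ and $J$. It needs no new calculation, since (16) determines it as a limit of the known NLO function [2].

At higher orders,

$$\mathcal C_{\rm dir}=E\,\big[B_0+2tB_1+2t^2B_2+a\,d(\beta)+\dots\big]. \tag{17}$$

The omitted terms start at $a^2L$ or at $t^3$. The former come from the two-loop kernel, from $F$, and from evolution of the nonlogarithmic one-loop terms. Since $E$ supplies at most two logarithms per loop, (17) gives the coefficients of $a^nL^{2n}$, $a^nL^{2n-1}$ and $a^nL^{2n-2}$ exactly, for every $n$ and with full color dependence.

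Now use

$$t=aL-\tfrac12\beta_0a^2L^2+\dots,\qquad \ln E=-2C_AaL^2+C_Aa^2\big(\tfrac23\beta_0L^3-2KL^2\big)+\dots,$$

and add the interference of (11) with the Born amplitude. This yields the main result:

$$\boxed{\begin{aligned}\mathcal C^{(2)}={}&2C_A^2B_0\,L^4+C_A\Big(\frac23\beta_0B_0-4B_1\Big)L^3\\&+\Big[2B_2-\beta_0B_1-2C_AKB_0-2C_A\,d(\beta)+\sigma D\,\langle u\rho\rangle\Big]L^2+O(L).\end{aligned}} \tag{18}$$

It holds for every fixed $0<\beta<1$. By (9),

$$\begin{aligned}B_1={}&3C_F\langle1\rangle-2\Delta\langle X\rangle-C_A\langle Y\rangle,\\
B_2={}&9C_F^2\langle1\rangle-12C_F\Delta\langle X\rangle+C_A(\kappa-6C_F)\langle Y\rangle+4\Delta^2\langle X^2\rangle\\&+C_A(4\Delta+\kappa)\langle XY\rangle+C_A\Big(C_A-\frac\kappa2\Big)\langle Y^2\rangle-2\kappa\Delta\langle w\rangle .\end{aligned} \tag{19}$$

Each integral is $\langle f\rangle=I_f(u_+)-I_f(u_-)$. The primitives, which can be verified by differentiation, are

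$$\begin{aligned}
I_1&=X-u,\\
I_X&=\tfrac12X^2-uX+u,\\
I_Y&=-{\rm Li}_2(u)+\bar uY+u,\\
I_{X^2}&=\tfrac13X^3-u(X^2-2X+2),\\
I_{XY}&={\rm Li}_3(u)-X{\rm Li}_2(u)-{\rm Li}_2(\bar u)-uXY+uX-\bar uY-2u,\\
I_{Y^2}&=XY^2+2Y{\rm Li}_2(\bar u)-2{\rm Li}_3(\bar u)+\bar u(Y^2-2Y+2),\\
I_w&=X{\rm Li}_2(u)-2{\rm Li}_3(u)+\bar u\,[{\rm Li}_2(\bar u)-\zeta_2],\\
I_{u\rho}&=2I_w+2{\rm Li}_2(u)-u(5-u)X-\bar u(3-u)Y+2u .
\end{aligned} \tag{20}$$

We now compare with four published results, none of which was used to fix a logarithmic coefficient above.

The first is the NLO threshold constant $c_0(\xi)$, Eq. (3.10) of [5]. With $l=\ln2$, its large $\xi$ limit is

$$\begin{aligned}c_0\to{}&-2C_AL^2+\big[6C_F+(6C_A-4C_F)\,l\big]L\\&+C_A(50-\pi^2-6l-3l^2)+C_F\Big(-18-\frac{2\pi^2}3+6l+2l^2\Big).\end{aligned} \tag{21}$$

As $\beta\to0$, $\langle f\rangle/B_0\to f(\frac12)$. So (16) predicts the logarithms $-2C_AL^2+2k_0L$, where

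$$k_0=k(\tfrac12)=3C_F+(3C_A-2C_F)\,l .$$

These agree with (21).

The second comparison is in the overlap region $m^2\ll W^2\ll Q^2$, and it tests the $u$ dependence of $k$. Let $\ell=\ln(W^2/m^2)$ and $L_1=\ln(1-z)\simeq\ell-L$. For $z\to1$ the asymptotic NLO function [7], normalized as in (1), is

$$\begin{aligned}&\Big[2(C_A+C_F)L_1+\tfrac32C_F\Big]L^2+\Big[(2C_A+4C_F)L_1^2-(4C_A+3C_F)L_1\\&\qquad+(2-2\zeta_2)C_A-(4+8\zeta_2)C_F\Big]L+G(L_1),\end{aligned} \tag{22}$$

$$G(y)=2C_Fy^3-\Big(2C_A+\frac92C_F\Big)y^2+\big[(8-4\zeta_2)C_A-(2+8\zeta_2)C_F\big]y+\text{const}.$$

In the same region, (19) gives

$$B_0\to\ell-1,\qquad B_1\to\Delta\ell^2+3C_F\ell-C_F-(3-\zeta_2)C_A .$$

On substituting $L_1=\ell-L$ in (22), the $L^3$ term cancels and (16) is reproduced term by term, with $d\to G(\ell)$.

The third comparison tests (18) at three loops. For the leading powers of $L$ and $L_1$, mass factorization [7] reduces to

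$$\mathcal C\simeq C_g\,e^{4aC_ALL_1}+e^{2aC_FL_1^2}\Big[A\,e^{4aC_FLL_1}+P\,\frac{e^{4aC_ALL_1}-e^{4aC_FLL_1}}{4a\Delta L_1}\Big].$$

The massless gluon coefficient, the massive operator matrix element and the splitting function $P_{qg}$ enter through [7,19,20]

$$C_g=L_1+\frac a3(C_A+5C_F)L_1^3,\qquad A=-\frac a3\Delta L_1^3,\qquad P=1-2a\Delta L_1^2+\frac23a^2\Delta^2L_1^4 .$$

The coefficient of $a^2$ is

$$\tfrac83(C_A^2+C_AC_F+C_F^2)L^3L_1^2+4(C_A^2+C_AC_F+2C_F^2)L^2L_1^3+2(C_A^2+4C_F^2)LL_1^4+b\,L_1^5,$$

where the next terms of $C_g$ and $A$ affect only $b$. Substitute $L_1=\ell-L$. Requiring that $L^5$ cancel fixes $b=\frac23(C_A^2-2C_AC_F+4C_F^2)$. The next three terms then have no freedom left, and are

$$2C_A^2\,\ell L^4-4C_A\Delta\,\ell^2L^3+\Big(\frac83\Delta^2-4C_AC_F\Big)\ell^3L^2 .$$

All three agree with (18), because $B_2\to\frac43\Delta^2\ell^3$ and $d\to2C_F\ell^3$.

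The fourth comparison tests the annihilation term. The argument leading to (11) also applies to inclusive massless DIS, with $L\to-L_1$ and $0<u<1$. From (20),

$$\langle u\rho\rangle_{\beta=1}=2+2\zeta_2-4\zeta_3 .$$

The inclusive function also contains the two-gluon cut. It contributes equally, since the one-loop mixing matrix is symmetric with respect to the two-body phase space measure [21]. The coefficient of $a^3(\sum_qe_q)^2L_1^2$ in the massless gluon coefficient function must therefore be

$$8T_FD\,(2+2\zeta_2-4\zeta_3)=3.2109\ldots \tag{23}$$

for $N_c=3$. The parametrization of the complete three-loop result [19] has $3.211\,L_1^2$ as the leading large $z$ term of this flavor class, denoted there by $fl_{11}^g$.

As an application, consider the NNLO threshold constant left undetermined in [5]. It is the $\beta$ independent term of $\mathcal C^{(2)}/\mathcal C^{(0)}$ as $\beta\to0$. By (21) and Eq. (3.17) of [5], the corresponding term of $d/B_0$ is

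$$d_0=C_A(50-\pi^2-66l+33l^2)+C_F\Big(-18-\frac{2\pi^2}3+6l+2l^2\Big).$$

Equation (9) gives

$$w_0\equiv(\Omega k)(\tfrac12)=\Delta(\zeta_2+l^2+2l)+C_A\big(\tfrac12l^2-l\big).$$

At large $\xi$ the threshold constant is therefore

$$\begin{aligned}&2C_A^2L^4+C_A\Big(\frac23\beta_0-4k_0\Big)L^3\\&+\Big[2k_0^2+2\kappa w_0-\beta_0k_0-2C_A(K+d_0)+\sigma D\,(3l-\zeta_2-l^2)\Big]L^2+O(L).\end{aligned} \tag{24}$$

For charm, $n_f=4$ and $\sigma=1$, and this equals $18L^4-84.0L^3-7.4L^2+O(L)$. The Padé estimate of [5], which was intended for low $\xi$, grows as $36L^4$ and should not be extended to large $\xi$.

Some issues remain open. The single logarithm and the nonlogarithmic term in (18) have not been obtained. The single logarithm needs the two-loop octet kernel, the exponent $F$, and the one-loop functions $h$ and $J$ before integration over $u$. The function $d(\beta)$ has not been reduced to closed form, and at general $\beta$ it must be taken from the NLO calculation. No numerical study has been made. The first two terms of (24) cancel near $L=4.7$, so the missing terms may matter at HERA virtualities.

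In summary, the NNLO gluon coefficient function for charm production is now constrained in a fourth limit, which joins the threshold region to the asymptotic one. Equation (18) gives its three highest logarithms at every charm velocity, and (14) and (17) extend the direct contribution to all orders. These results can be imposed on the interpolations used in parton distribution fits, and they provide a test for a future exact calculation.
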